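\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{tracking}{Tracking Theorem}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\def\E{\mathbb{E}}
\def\PP{\mathbb{P}}
\def\R{\mathbb{R}}
\def\N{\mathbb{N}}
\def\ZZ{\mathbb{Z}}
\def\cA{\mathcal{A}}
\def\cB{\mathcal{B}}
\def\cE{\mathcal{E}}
\def\cF{\mathcal{F}}
\def\cX{\mathcal{X}}
\def\cY{\mathcal{Y}}
\def\cZ{\mathcal{Z}}
\def\Jmin{\mathcal{J}_{\min}}
\def\slo{\underline{\sigma}}
\def\shi{\overline{\sigma}}
\def\eps{\varepsilon}
\DeclareMathOperator{\Var}{Var}

\title[Second-order variational analysis]{Second-order variational analysis of inference from dynamical systems}
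\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
McGoff and Nobel proved that when the trajectories of a compact reference system are fit to an ergodic process, the minimal empirical risk converges to the least expected loss over joinings. We find the next order of this law of large numbers when the observations consist of an arbitrary ergodic signal and Gaussian noise that enters the loss smoothly. Nothing further is assumed about the reference system. Given the signal, each tail of the minimal risk has a quadratic exponent near the limit. The two corresponding variances are given by variational formulas over the optimal joinings, and the formula for the lower tail involves their Pinsker factors. We deduce a necessary and sufficient condition for Gaussian moderate deviations at all scales, a central limit theorem under that condition, and limit theorems for the estimated parameters. For reference systems of zero entropy we also treat discrete noise. Without either smoothness or zero entropy, the optimal joinings do not determine the exponents.
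\end{abstract}

\maketitle

\section{Introduction}

Fitting a dynamical model to data means minimizing over a family of trajectories whose effective size may grow exponentially with the sample size. Uniform laws of large numbers then fail. McGoff and Nobel \cite{MN} showed that joinings can take their place: the minimal empirical risk tends to the least expected loss over joinings of the observed and reference systems, and the optimal joinings determine the limits of the estimated parameters. They named rates and distributional limits as the next problems, and expected these to require much stronger assumptions and case by case arguments.

Some assumption on the observations is needed, since ergodic averages can converge arbitrarily slowly \cite{Krengel}. We show that once the observations carry smooth noise, no further assumption on the reference system is needed. It may have infinite entropy, no mixing or specification property, and many optimal joinings.

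There are three main results. The first is that in every optimal joining, the gradient of the loss in the noise variable has zero entropy relative to the observations. The second, and principal, result is an exact variational formula for the leading term of the exponential rate of convergence in each tail, with bounds that hold at every smaller scale. It identifies the two obstructions to Gaussian behavior: disagreement between optimal joinings, and a zero entropy factor hidden from the observations. When both are absent we obtain a central limit theorem with an explicit variance. The third result concerns the smoothness hypothesis, which can be dropped for reference systems of zero entropy but cannot in general be weakened even to Lipschitz continuity.

Sections \ref{S:track} and \ref{S:trans} state the results for the risk and for the estimates. Section \ref{S:ex} gives examples, and Section \ref{S:quant} treats noise that is not smooth.

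\section{The tracking stage}\label{S:track}

A \emph{reference system} is a continuous map $S$ of a non-empty compact metric space $\cX$. Let $(\cY,T,\nu)$ be an ergodic Borel system on a Polish space. Let $\ell:\cX\times\cY\to\R$ be lower semicontinuous, with $\sup_x|\ell(x,\cdot)|\le\ell^*\in L^1(\nu)$. A \emph{joining} is an $S\times T$-invariant probability measure $\lambda$ with second marginal $\nu$. Put
\[
G_n(y)=\min_{x\in\cX}\sum_{k=0}^{n-1}\ell(S^kx,T^ky),\qquad L=\inf_\lambda\int\ell\,d\lambda ,
\]
and let $\Jmin$ be the set of joinings that attain $L$. Our starting point is the following result.

\begin{tracking}[{\cite[Theorems 2.3 and 2.5]{MN}}]
Almost surely $G_n/n\to L$. The set $\Jmin$ is non-empty, convex and compact.
\end{tracking}

\textbf{Signal and noise.} Let the observed system be the product of an ergodic Borel system $(\cZ,R,\zeta)$ on a Polish space, the \emph{signal}, and the shift on i.i.d.\ standard Gaussian vectors $W_k\in\R^d$, the \emph{noise}. The loss at time $k$ is $\ell(S^kx,R^kz,W_k)$. We assume that $\ell(x,z,w)$ is lower semicontinuous, that $\xi=\nabla_w\ell$ exists and is jointly continuous, and that
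\begin{equation}\label{growth}
|\ell(x,z,0)|\le b(z)^2,\qquad |\xi(x,z,w)|\le b(z)+C|w|
\end{equation}
for some $b\in L^2(\zeta)$ and $C\ge1$. \emph{These assumptions are in force except in Sections \ref{S:quant} and \ref{S:quantproof}.} They include least squares fitting of a square integrable signal in additive noise. Noise laws that are smooth images of a Gaussian law are included whenever the composed loss satisfies \eqref{growth}. We write $\PP_z$ and $\E_z$ for probability and expectation over the noise, with $z$ fixed.

We view a joining as a stationary process $(X_k,Z_k,W_k)_{k\in\ZZ}$ with $X_{k+1}=SX_k$ and $Z_{k+1}=RZ_k$. Its \emph{score} is $\xi_k=\xi(X_k,Z_k,W_k)$. A letter without a subscript denotes a whole process or the $\sigma$-field it generates.

For a shift-invariant $\sigma$-field $\cA$, the \emph{relative Pinsker $\sigma$-field} $\Pi(\cA)$ consists of the events whose indicator processes have zero entropy rate given $\cA$; see Section \ref{S:back}. We abbreviate $\Pi=\Pi(Z)$. In every joining, $\Pi$ contains $Z$ and is independent of $W$.

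\begin{thm}[Structure of optimal joinings]\label{T:structure}
Under every $\lambda\in\Jmin$, the score is measurable with respect to $\Pi(Z\vee W)$.
\end{thm}

Let $\gamma_t$ be the law of an i.i.d.\ $N(0,tI_d)$ sequence indexed by $\ZZ$. A square integrable, $\Pi\vee W$-measurable random vector can be written $a(\pi,W)$, where $\pi$ generates $\Pi$. With $U\sim\gamma_t$ independent of $\Pi$, set
\[
P_ta=P_ta(\pi,U)=\int a(\pi,U+v)\,\gamma_{1-t}(dv),\qquad
\|a\|_*^2=\int_0^1\E|P_ta|^2\,dt .
\]
Equivalently, $\|a\|_*^2=\sum_{j\ge0}\E|a^{(j)}|^2/(j+1)$, where $a^{(j)}$ is the part of degree $j$ in the Hermite expansion in $W$. Thus $\|\cdot\|_*$ is a norm given by an inner product $\langle\cdot,\cdot\rangle_*$.

\begin{defn}
For $\lambda\in\Jmin$ let
\[
a_\lambda=\E_\lambda[\xi_0\mid Z\vee W],\qquad \bar a_\lambda=\E_\lambda[\xi_0\mid \Pi\vee W].
\]
The \emph{tail variances} are
\[
\slo^2=\inf_{\lambda\in\Jmin}\|a_\lambda\|_*^2,\qquad
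\shi^2=\sup_{\lambda\in\Jmin}\|\bar a_\lambda\|_*^2 .
\]
\end{defn}

We have $0\le\slo\le\shi<\infty$. For $|\beta|\le\beta_0=1/(4C)$ define
\[
\Lambda_n(\beta)=\frac1n\log\E_z\exp\bigl(\beta(G_n-\E_zG_n)\bigr).
\]
The following is our principal result. We use the convention $1/0=\infty$.

\begin{thm}[Second-order Tracking Theorem]\label{T:main}
For every reference system and $\zeta$-almost every $z$, the following hold.
\begin{enumerate}
\item For $|\beta|<\beta_0$ the limit $\Lambda(\beta)=\lim_n\Lambda_n(\beta)$ exists and does not depend on $z$. Moreover,
\[
\lim_{\beta\downarrow0}\frac{2\Lambda(\beta)}{\beta^2}=\slo^2,\qquad
\lim_{\beta\uparrow0}\frac{2\Lambda(\beta)}{\beta^2}=\shi^2 .
\]
\item The rates of convergence in the Tracking Theorem satisfy
\begin{align*}
\lim_{\eps\downarrow0}\,\limsup_n\frac1{n\eps^2}\log\PP_z\Bigl(\frac{G_n}n\ge L+\eps\Bigr)&=-\frac1{2\slo^2},\\
\lim_{\eps\downarrow0}\,\limsup_n\frac1{n\eps^2}\log\PP_z\Bigl(\frac{G_n}n\le L-\eps\Bigr)&=-\frac1{2\shi^2},
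\end{align*}
and the same is true with $\liminf_n$.
\item For every sequence of non-zero numbers $\beta_n\to0$, all limit points of $2\Lambda_n(\beta_n)/\beta_n^2$ lie in $[\slo^2,\shi^2]$. So do all limit points of $\Var_z(G_n)/n$.
\end{enumerate}
\end{thm}

\begin{cor}[Criterion for Gaussian behavior]\label{C:clt}
The following are equivalent.
\begin{enumerate}
\item[(a)] There is a single function $a$ of $(Z,W)$ such that $\bar a_\lambda=a$ for all $\lambda\in\Jmin$.
\item[(b)] $\slo=\shi$.
\item[(c)] There is $\sigma\ge0$ such that, for almost every $z$ and all positive $\eps_n\to0$ with $n\eps_n^2\to\infty$, the variables $(G_n-\E_zG_n)/(n\eps_n)$ satisfy the large deviation principle under $\PP_z$ with speed $n\eps_n^2$ and rate $u^2/(2\sigma^2)$, $u\neq 0$.
\end{enumerate}
In this case $\sigma=\slo=\|a\|_*$, and for almost every $z$,
\begin{equation}\label{clt}
\frac{G_n-\E_zG_n}{\sqrt n}\Rightarrow N(0,\sigma^2)\quad\text{under }\PP_z,
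\end{equation}
with convergence of all moments.
\end{cor}

We call the tracking problem \emph{regular, with score $a$}, when (a) holds. For instance, it is regular if the optimal joining is unique and has completely positive entropy over the signal, meaning $\Pi=Z$. It is also regular if the optimal joining is unique and its score is a function of the observations.

The next result relates regularity to the bias $\Delta_n=nL-\int G_n\,d\nu$, which is non-negative by superadditivity.

\begin{thm}[Bias dichotomy]\label{T:bias}
If the problem is not regular, then $\liminf_n\Delta_n/\sqrt n>0$. If $\cZ$ is a single point, then $(G_n-nL)/\sqrt n$ converges to a centered, possibly degenerate, normal law if and only if $\Delta_n=o(\sqrt n)$. The limiting variance is then $\slo^2=\shi^2$.
\end{thm}

\begin{rmk}
We do not claim that regularity is necessary for \eqref{clt} alone. Nor do we identify the limit laws at scale $\sqrt n$ when $\slo<\shi$. In that case Theorem \ref{T:main}(3) gives tightness and two-sided bounds on their Laplace transforms.
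\end{rmk}

\section{Translation}\label{S:trans}

Let $\varphi$ be a continuous map of $\cX$ onto a compact metric space $\Theta$, with $\varphi\circ S=\varphi$. For a non-empty closed set $\Theta'\subseteq\Theta$, let $G_n(\Theta')$ and $L(\Theta')$ refer to the subsystem $\varphi^{-1}\Theta'$. Put $\Theta_{\min}=\{\theta:L(\{\theta\})=L\}$. It is shown in \cite[Section 9]{MN} that $L(\Theta')=\min_{\theta\in\Theta'}L(\{\theta\})$ and that every optimal joining is carried by $\varphi^{-1}\Theta_{\min}$.

Let $\hat\theta_n=\varphi(\hat x_n)$, where $\hat x_n$ is measurable and has cumulative loss at most $G_n+\delta_n$ for deterministic numbers $\delta_n=o(n)$. By \cite[Theorem 3.2]{MN}, $\hat\theta_n$ approaches $\Theta_{\min}$ almost surely. We add a rate, and a description of which optimal parameter is selected.

\begin{thm}\label{T:est}
\begin{enumerate}
\item Let $\Theta'$ be closed and disjoint from $\Theta_{\min}$, and put $D=L(\Theta')-L>0$. For almost every $z$,
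\[
\limsup_n n^{-1}\log\PP_z(\hat\theta_n\in\Theta')\le-c\min(D,D^2),
\]
where $c>0$ depends only on $C$, $d$ and $\|b\|_2$.
\item Suppose that $\delta_n=o(\sqrt n)$, that $\Theta_{\min}=\{\theta_1,\dots,\theta_r\}$, and that the subsystems $\varphi^{-1}\{\theta_i\}$ are regular with distinct scores $a_i$. Let $\Theta_i$ be disjoint closed neighborhoods of the $\theta_i$, and put $m_{n,i}=\E_zG_n(\Theta_i)/\sqrt n$. Let $(\Gamma_i)$ be a centered Gaussian vector with covariances $\langle a_i,a_j\rangle_*$. For almost every $z$,
\[
\PP_z(\hat\theta_n\in\Theta_i)-\PP(\Gamma_i+m_{n,i}<\Gamma_j+m_{n,j}\text{ for all }j\ne i)\to0 .
\]
\end{enumerate}
\end{thm}

\section{First examples}\label{S:ex}

\begin{example}[Uniqueness is not enough]
Take no signal, an irrational rotation $Sx=x+\alpha$ of $\R/\ZZ$, and $\ell=-w\cos2\pi x$. The only joining is the product, and $\Pi=X$. Thus $a_\lambda=0$ and $\bar a_\lambda=-\cos2\pi X_0$, which gives $\slo^2=0$ and $\shi^2=1/2$. Indeed $G_n=-|\sum_{k<n}W_ke^{2\pi ik\alpha}|$, and $-G_n/\sqrt n$ has a Rayleigh limit.
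\end{example}

\begin{example}[Subshifts with short transitions]
Let $\cX$ be a subshift and let $\ell$ depend on $x$ only through $x_0$. Suppose that any concatenation of two admissible words of length $n$ can be made admissible by changes within distance $g(n)=o(\sqrt n)$ of the junction. Mixing sofic shifts have this property with bounded $g$. Writing $m_n=\int G_n\,d\nu$, we get $m_{2n}-2m_n\le4g(n)\int\ell^*d\nu$. Hence
\[
\Delta_n=\sum_{j\ge0}2^{-j-1}(m_{2^{j+1}n}-2m_{2^jn})=o(\sqrt n).
\]
By Theorem \ref{T:bias} the problem is regular, whatever the signal. As a check, take the full shift on $\{-1,1\}$ and $\ell=-x_0w$. Then $G_n=-\sum_{k<n}|W_k|$, $a=-\operatorname{sign}W_0$, and
\[
\|a\|_*^2=\frac2\pi\int_0^1\arcsin t\,dt=1-\frac2\pi=\Var|W_0| .
\]
\end{example}

\section{General noise and quantized trajectories}\label{S:quant}

When the reference system has zero entropy, the tail variances can be written without derivatives, and smoothness is unnecessary.

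\begin{thm}\label{T:zero}
Let $\cZ$ be compact, and let the $W_k$ be i.i.d.\ with an arbitrary law $\rho$ on a compact metric space. Suppose that $\ell$ is continuous and that $S$ has zero topological entropy. Put $\bar\ell=\int\ell\,d\rho$ and $\ell^\circ=\ell-\bar\ell$. With $\ell^\circ$ evaluated at $(X_0,Z_0,W_0)$, define
\[
\slo^2=\inf_{\lambda\in\Jmin}\E\bigl(\E_\lambda[\ell^\circ\mid Z\vee W]^2\bigr),\qquad
\shi^2=\sup_{\lambda\in\Jmin}\E_\lambda\bigl[(\ell^\circ)^2\bigr] .
\]
Then parts (1) and (2) of Theorem \ref{T:main} hold. If $\slo=\shi=\sigma$, then \eqref{clt} holds for almost every $z$.
\end{thm}

\begin{example}
In the quantized model of \cite[Section 5]{MN}, the signal is a binary label sequence from a family of zero entropy. Labels are flipped independently with probability $p\in(0,1/2)$, and the loss is Hamming distance. Here $\bar\ell$ equals $p$ when the fitted label is correct and $1-p$ otherwise. Every optimal joining therefore reproduces the true labels and has $\ell^\circ=W_0-p$. So Theorem \ref{T:zero} applies with $\slo^2=\shi^2=p(1-p)$.
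\end{example}

It is natural to hope for one formula covering all noise laws and all reference systems. No such formula in terms of the loss and the optimal joinings exists.

\begin{prop}\label{P:counter}
Take no signal, and either fair $\pm1$ noise or Gaussian noise. There are reference systems $\cX'\subset\cX$ and a bounded continuous loss, Lipschitz in $w$, with the following properties. Both systems have $L=0$ and the same unique optimal joining, under which $X$ is a function of $W$. For $\cX'$ we have $G_n\equiv0$. For $\cX$ there is $c<\infty$ such that, along a sequence $\eps\downarrow0$,
\[
\liminf_n n^{-1}\log\PP(G_n\le-n\eps)\ge-c\eps^2 .
\]
\end{prop}

\section{Related work}

The Tracking Theorem has been applied to consistency for zero entropy models \cite{MN2}, and it has an analogue for Gibbs posteriors \cite{MMN}. Related first-order formulas hold for random dynamical systems \cite{Cao}, where generic uniqueness of optimizing measures was recently proved \cite{CLTZ}. These results do not describe fluctuations.

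For a static parameter, meaning that $S$ is the identity, limit laws for the minimal risk follow from a functional central limit theorem for the losses; see Shapiro \cite{Shapiro} and Westerhout et al.\ \cite{WNGN}. The closest dynamical results are the central limit theorem of Ishitani \cite{Ishitani} for subadditive processes, which uses approximate additivity, and that of Merlet \cite{Merlet} for random max-plus products, which uses finitely many states and a memory loss property. Centering an optimal value at its mean and controlling it through stability of the optimizer is the approach of del Barrio and Loubes \cite{dBL} in optimal transport.

The norm $\|\cdot\|_*$ comes from the Gaussian covariance identity, which is central to Chatterjee's work on superconcentration \cite{Chatterjee}. Martingale formulas for the large deviations of spin glass ground states appear in \cite{CGKLM}. The role of $\sqrt n$ in Theorem \ref{T:bias} is akin to its role in the argument of Aizenman and Wehr \cite{AW}.

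Our proofs combine the compactness argument of \cite{MN} with the stochastic control formula of F\"ollmer and of Bou\'e and Dupuis \cite{Follmer,BD,Lehec}. The main new step is Lemma \ref{L:noise}, which limits how much a noisy observation can enlarge the Pinsker $\sigma$-field. Van Handel \cite{vH} showed that statements of this kind fail for general hidden processes. Our proof uses that the process being observed is i.i.d.

\subsection{Organization of the rest of the paper}
Section \ref{S:back} collects background. Section \ref{S:struct} studies optimal joinings, and Section \ref{S:mainproof} proves Theorem \ref{T:main}. Its consequences are derived in Section \ref{S:cons}. Section \ref{S:quantproof} proves the results of Section \ref{S:quant}.

\section{Definitions and background}\label{S:back}

We replace the signal by the two-sided shift on $\cZ^\ZZ$ with the law of $Z$. This changes neither $G_n$ nor the processes associated with joinings. Thus $R$ is a homeomorphism and $Z_0$ generates $Z$. Shifts are denoted by $\tau$, and $\sigma$-fields are taken modulo null sets. Minimizers in $x$ are always chosen measurably, as in \cite[Lemma 9.1]{MN}.

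\subsection{Relative entropy rates}
Consider an invertible measure preserving map $\tau$ of a standard probability space, not necessarily ergodic. Let $\cA$ be an invariant $\sigma$-field, let $A$ be finite valued, and put $A_k=A\circ\tau^k$. Define
\begin{align*}
h_N(A\mid\cA)&=\lim_n n^{-1}H(A_0,A_N,\dots,A_{(n-1)N}\mid\cA)\\
&=H(A_0\mid A_{-N},A_{-2N},\dots,\cA),
\end{align*}
and $h=h_1$. For any stationary process $D$, the chain rule and martingale convergence give
\begin{equation}\label{window}
h(A\mid\cA\vee D)=\lim_n n^{-1}H(A_0^{n-1}\mid D_0^{n-1},\cA).
\end{equation}
This yields Pinsker's formula
\[
h(A,A'\mid\cA)=h(A'\mid\cA)+h\bigl(A\mid\cA\vee(A'_k)_{k\in\ZZ}\bigr).
\]
The rate $h(\cdot\mid\cA)$ is subadditive, and $h_N(A\mid\cA)\le h_N(A'\mid\cA)+H(A\mid A')$. Hence the events of rate zero form an invariant $\sigma$-field $\Pi(\cA)$. It contains $\cA$ and increases with $\cA$.

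The next facts are classical and go back to Rokhlin, Sinai and Thouvenot; see \cite{Glasner}. We include a proof because our joinings need not be ergodic.

\begin{lemma}\label{L:pinsker}
\begin{enumerate}
\item[(a)] $h_N(A\mid\cA)\to H(A\mid\Pi(\cA))$ as $N\to\infty$.
\item[(b)] An i.i.d.\ process independent of $\cA$ is independent of $\Pi(\cA)$.
\item[(c)] If $\cB\supseteq\cA$ is invariant, then $\cB$ and $\Pi(\cA)$ are conditionally independent given $\cB\cap\Pi(\cA)$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $A'$ is finite valued and $\Pi(\cA)$-measurable, then $h_N(A'\mid\cA)\le Nh(A'\mid\cA)=0$. So $h_N(A\mid\cA)\le H(A\mid A')$, and the infimum over $A'$ gives $h_N(A\mid\cA)\le H(A\mid\Pi(\cA))$.

Conversely, $\liminf_Nh_N(A\mid\cA)\ge H(A\mid\mathcal T)$, where $\mathcal T=\bigcap_N(\sigma(A_k:k\le-N)\vee\cA)$. Let $A'$ be finite valued and $\mathcal T$-measurable. All its shifts are determined by $\cA$ and $(A_k)_{k<0}$. Pinsker's formula, used in both orders, therefore gives
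\[
h(A\mid\cA)=h(A,A'\mid\cA)=h(A'\mid\cA)+h(A\mid\cA).
\]
Thus $\mathcal T\subseteq\Pi(\cA)$, which proves (a).

If $A$ depends on finitely many terms of the process in (b), then $h_N(A\mid\cA)=H(A)$ for large $N$. So (b) follows from (a). For (c), apply (a) in the whole space and in the factor $\cB$. This gives $H(A\mid\Pi(\cA))=H(A\mid\cB\cap\Pi(\cA))$ for every finite valued, $\cB$-measurable $A$.
\end{proof}

\subsection{Two Gaussian facts}
Let $f:\R^m\to\R$ be Borel with $|f(w)|\le\mathrm{const}+|w|^2/4$. Then
\begin{equation}\label{BD}
\log\E e^{f(B(1))}=\max\ \E\Bigl[f\Bigl(B(1)+\int_0^1u\,dt\Bigr)-\frac12\int_0^1|u|^2dt\Bigr].
\end{equation}
The maximum is over filtered probability spaces carrying a standard Brownian motion $B$ and a progressively measurable, square integrable drift $u$. Indeed, the relative entropy of the law of $B(1)+\int u$ with respect to the standard Gaussian law is at most $\frac12\E\int|u|^2$, and every law of finite relative entropy is attained with equality \cite{Follmer,Lehec}. Formula \eqref{BD} then follows from the Gibbs variational principle.

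Next, let $U\sim N(0,tI_m)$, let $A$ be finite valued, and let $V\sim N(0,(1-t)I_m)$ be independent of $(A,U)$. Then mutual information satisfies
\begin{equation}\label{SDPI}
I(A;U+V)\le t\,I(A;U).
\end{equation}
This is the decay of entropy along the Ornstein--Uhlenbeck semigroup, a form of Gross's logarithmic Sobolev inequality \cite[Chapter 5]{BGL}, applied to the conditional laws of $U/\sqrt t$ given $A$.

\section{The structure of optimal joinings}\label{S:struct}

The idea behind Theorem \ref{T:structure} is that any relative entropy in the score could be used to rotate the noise in a direction that lowers the loss.

\begin{proof}[Proof of Theorem \ref{T:structure}]
Suppose the conclusion fails. Then there are a unit vector $e$ and a number $c$ such that $A_k=\mathbf 1\{e\cdot\xi_k>c\}$ has $h(A_0\mid Z\vee W)>0$. Hence
\[
p_k=\PP\bigl(A_k=1\mid(A_j)_{j<k},Z,W\bigr)
\]
lies in $(0,1)$ with positive probability.

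Adjoin i.i.d.\ uniform variables $Q_k$ on $(0,1)$, independent of the joining. With $\Phi$ the standard normal distribution function, form the randomized quantile transform
\[
\Gamma_k=\begin{cases}\Phi^{-1}(1-p_kQ_k),&A_k=1,\\ \Phi^{-1}((1-p_k)Q_k),&A_k=0.\end{cases}
\]
Given $Z$, $W$ and $(A_j,Q_j)_{j<k}$, the variable $\Gamma_k$ is standard normal. So $\Gamma$ is an i.i.d.\ Gaussian process independent of $(Z,W)$.

The conditional mean of $\Gamma_0$ given $(X,Z,W)$ is non-negative when $A_0=1$ and non-positive when $A_0=0$. It is strictly positive on $\{A_0=1,\ 0<p_0<1\}$, an event of positive probability. Therefore
\[
\E[(e\cdot\xi_0)\Gamma_0]=\E[(e\cdot\xi_0-c)\Gamma_0]>0 .
\]
Put $W^s_k=W_k+\bigl((\cos s-1)\,e\cdot W_k-\Gamma_k\sin s\bigr)e$. Then $(Z,W^s)$ has the law of $(Z,W)$, so $(X,Z,W^s)$ is a joining. By \eqref{growth} and dominated convergence, its expected loss has derivative $-\E[(e\cdot\xi_0)\Gamma_0]<0$ at $s=0$. This contradicts optimality.
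\end{proof}

For the rest of this section fix $0<t<1$, and work in an invertible system carrying independent processes $Z$, $U\sim\gamma_t$ and $V\sim\gamma_{1-t}$. Put $W=U+V$. Let $\cF\supseteq Z\vee U$ be an invariant $\sigma$-field independent of $V$. Pinsker $\sigma$-fields are computed in this whole system.

\begin{lemma}\label{L:noise}
We have $\Pi(Z\vee W)\cap(\cF\vee V)\subseteq\Pi\vee U\vee V$.
\end{lemma}

\begin{proof}
Let $A$ be finite valued and measurable with respect to the left side. We show that $H(A\mid\Pi\vee U\vee V)=0$ by sampling $A$ at widely spaced times.

Fix $\eps>0$. Choose an interval $J=[-m,m]$, a finite valued function $Q'$ of $V_J$, and a finite valued, $\cF\vee Q'$-measurable $A'$ with
\[
H(A\mid A')+H(A'\mid A)<\eps .
\]
The quantity $I(U_J;W_J\mid Q')\le I(U_J;W_J)+H(Q')$ is finite. It is the supremum of $I(Q'';W_J\mid Q')$ over finite valued functions $Q''$ of $U_J$. By the chain rule we can choose $Q''$ so that $Q=(Q',Q'')$ satisfies
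\begin{equation}\label{fine}
I(U_J;W_J\mid Q)<\eps .
\end{equation}

Let $N>2m+1$, and put $\mathbf A=(A'_{jN})_{0\le j<n}$ and $\mathbf Q=(Q_{jN})_{0\le j<n}$. Split the integer interval $[-m,nN-m)$ into the set ``on'' $=\bigcup_{0\le j<n}(J+jN)$ and its complement ``off''. Then
\begin{align*}
H(\mathbf A\mid\mathbf Q,Z)={}&H(\mathbf A\mid W_{\rm on},W_{\rm off},\mathbf Q,Z)+I(\mathbf A;W_{\rm off}\mid\mathbf Q,Z)\\
&+I(\mathbf A;W_{\rm on}\mid W_{\rm off},\mathbf Q,Z).
\end{align*}
We bound the three terms as $n\to\infty$ with $N$ fixed.

The first is at most $n\eps+o(n)$. This follows from $H(A'\mid A)<\eps$, the hypothesis $h(A\mid Z\vee W)=0$, and \eqref{window}.

For the second, note that $U_{\rm off}$ is independent of $(\mathbf Q,Z)$. Also $V_{\rm off}$ is independent of $(\mathbf A,\mathbf Q,Z,U_{\rm off})$, which is $\cF\vee V_{\rm on}$-measurable. Applying \eqref{SDPI} conditionally on $(\mathbf Q,Z)$ bounds this term by $tH(\mathbf A\mid\mathbf Q,Z)$.

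For the third, the conditional law of $W_{\rm on}$ given $\cF\vee V_{\rm off}\vee\mathbf Q$ depends only on $(U_{\rm on},\mathbf Q)$. The variables $\mathbf A$, $W_{\rm off}$ and $Z$ are measurable with respect to that $\sigma$-field. So this term is at most $I(U_{\rm on};W_{\rm on}\mid\mathbf Q)$. The $n$ windows are independent, so this is less than $n\eps$ by \eqref{fine}.

It follows that
\[
h_N(A',Q\mid Z)-h_N(Q\mid Z)=\lim_n n^{-1}H(\mathbf A\mid\mathbf Q,Z)\le\frac{2\eps}{1-t}.
\]
Let $N\to\infty$. Lemma \ref{L:pinsker}(a) gives $H(A'\mid Q,\Pi)\le2\eps/(1-t)$. Hence $H(A\mid\Pi\vee U\vee V)\le\eps+2\eps/(1-t)$, and $\eps$ was arbitrary.
\end{proof}

The next proposition says that an observer who does not know $V$ cannot predict the score better than one who knows just $U$ and $\Pi$.

\begin{prop}\label{P:key}
Suppose the system also carries a process $X$ such that $(X,Z,W)$ has law $\lambda\in\Jmin$. Then
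\[
\E[\xi_0\mid Z\vee U]=P_ta_\lambda,\qquad
\E[\xi_0\mid\cF\vee\Pi]=\E[\xi_0\mid\Pi\vee U]=P_t\bar a_\lambda .
\]
\end{prop}

\begin{proof}
By Lemma \ref{L:pinsker}(c) with $\cB=X\vee Z\vee W$,
\begin{equation}\label{ambient}
\E[\xi_0\mid\Pi\vee W]=\bar a_\lambda
\end{equation}
in any extension of the joining. The Gaussian process $D=U-tW$ is i.i.d.\ and independent of $Z\vee W$, hence of $\Pi(Z\vee W)$. By Theorem \ref{T:structure}, the latter contains $\xi_0$, as well as $\Pi$ and $W$. Since $W\vee D=U\vee V$, we obtain
\[
\E[\xi_0\mid Z\vee U\vee V]=a_\lambda,\qquad\E[\xi_0\mid\Pi\vee U\vee V]=\bar a_\lambda .
\]
The pair $(U,V)$ is independent of $\Pi$. Integrating out $V$ gives the formulas for conditioning on $Z\vee U$ and on $\Pi\vee U$.

By Lemma \ref{L:pinsker}(b), $V$ is independent of $\Pi(\cF)\supseteq\cF\vee\Pi$. So we may assume $\cF\supseteq\Pi$. Let $g=\E[\xi_0\mid\cF\vee V]$. By Theorem \ref{T:structure} and Lemma \ref{L:pinsker}(c), $g$ is measurable with respect to $\Pi(Z\vee W)\cap(\cF\vee V)$. By Lemma \ref{L:noise} it is $\Pi\vee U\vee V$-measurable. As $V$ is independent of $\cF$, the variable $\E[\xi_0\mid\cF]=\E[g\mid\cF]$ is $\Pi\vee U$-measurable, as required.
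\end{proof}

\section{The Second-order Tracking Theorem}\label{S:mainproof}

\subsection{Typical signals and controls}
Define
\[
\omega(z,w,\delta)=\sup_{x\in\cX,\ |u|\le\delta}|\xi(x,z,w+u)-\xi(x,z,w)| .
\]
Then $\omega\le2b(z)+2C|w|+C\delta$, and $\omega\to0$ as $\delta\to0$ by compactness of $\cX$. Call $z$ \emph{typical} if:
\begin{itemize}
\item the empirical measures of its orbit converge weakly to $\zeta$;
\item the ergodic averages of $b^2\mathbf 1\{b\ge j-1\}$ and of $\E\,\omega(\cdot,W_0,1/j)^2$ converge at $z$ to their integrals, for all integers $j\ge1$;
\item $\E_zG_n/n\to L$.
\end{itemize}
By \eqref{growth},
\begin{equation}\label{env}
|G_n|\le\sum_{k<n}\bigl(\tfrac32b(R^kz)^2+C|W_k|^2\bigr).
\end{equation}
So the third condition follows almost surely from the Tracking Theorem and uniform integrability. Thus almost every $z$ is typical. Fix such a $z$.

Write $F_n(x,w)=\sum_{k<n}\ell(S^kx,R^kz,w_k)$ and $G_n(w)=\min_xF_n(x,w)$. Gradients are taken in $w\in\R^{nd}$. Put
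\[
\kappa_n=\sum_{k<n}\bigl(2b(R^kz)^2+2C^2d\bigr),\qquad \kappa=\lim_n\kappa_n/n=2\|b\|_2^2+2C^2d .
\]
Throughout, $K$ is uniform on $\{0,\dots,n-1\}$ and independent of everything else. The variables $b(R^Kz)^2+|W_K|^2$ are uniformly integrable in $n$.

A \emph{control} consists of a filtration $(\cF_t)$, independent $(\cF_t)$-Brownian motions $B=(B_k)_{k\in\ZZ}$ in $\R^d$, and a progressively measurable process $v$ in $\R^{nd}$. We set
\[
W=B(1),\qquad\bar v=\int_0^1v\,dt,\qquad\cE=\E\int_0^1|v|^2dt ,
\]
and require $\cE<\infty$. Note that $\E|\bar v|^2\le\cE$. By \eqref{BD} and \eqref{env}, for $0<|\beta|\le\beta_0$,
\begin{equation}\label{control}
\frac{n\Lambda_n(\beta)}{\beta^2}=\max\Bigl\{\E\,\frac{G_n(W+\beta\bar v)-G_n(W)}\beta-\frac\cE2\Bigr\},
\end{equation}
where the maximum is over controls. By \eqref{growth}, the expression in braces is at most $\sqrt{\kappa_n\cE}-\cE/4$. It vanishes for $v=0$. Consequently
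\begin{equation}\label{conc}
0\le n\Lambda_n(\beta)\le\kappa_n\beta^2,
\end{equation}
and optimal controls satisfy $\cE\le16\kappa_n$.

\begin{lemma}\label{L:linear}
Let $n\to\infty$ and $\beta\to0$ in any manner, and suppose that $\E|\bar v|^2=O(n)$. Then
\[
\E\sup_x\Bigl|\frac{F_n(x,W+\beta\bar v)-F_n(x,W)}\beta-\nabla F_n(x,W)\cdot\bar v\Bigr|=o(n).
\]
\end{lemma}

\begin{proof}
By the mean value theorem and the Cauchy--Schwarz inequality, it suffices to show that $\E\,\omega(R^Kz,W_K,|\beta\bar v_K|)^2\to0$. The event $|\beta\bar v_K|\le1/j$ contributes at most $\int\omega(\cdot,\cdot,1/j)^2d\nu+o(1)$, and this integral tends to zero as $j\to\infty$. For fixed $j$ the complementary event has probability $O(\beta^2)$. Its contribution tends to zero by uniform integrability, because
\[
\omega^2\le8\bigl(b(R^Kz)+C|W_K|\bigr)^2+2C^2\beta^2|\bar v_K|^2 .\qedhere
\]
\end{proof}

\begin{lemma}\label{L:limit}
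Let $x=x^{(n)}$ be random states, each defined jointly with a noise process $W$, such that $\E F_n(x,W)\le nL+o(n)$. Every subsequence has a further subsequence along which the law of
\[
\bigl(S^{\max(K+j,0)}x,\ R^{K+j}z,\ W_{K+j}\bigr)_{j\in\ZZ}
\]
converges to some $\lambda\in\Jmin$.

Along such a subsequence, fix $0<t<1$ and suppose that $W=U+V$. Here $U\sim\gamma_t$ is measurable with respect to a $\sigma$-field $\mathcal G_n$, and $V\sim\gamma_{1-t}$ is independent of $\mathcal G_n$. Then
\begin{equation}\label{limA}
\limsup_n n^{-1}\E\bigl|\E[\nabla F_n(x,W)\mid\mathcal G_n]\bigr|^2\le\E|P_t\bar a_\lambda|^2 ,
\end{equation}
and for every bounded continuous $\R^d$-valued function $g$,
\begin{equation}\label{limB}
\E\bigl[\xi(S^Kx,R^Kz,W_K)\cdot g(R^Kz,\tau^KU)\bigr]\to\E[P_ta_\lambda\cdot g(Z_0,U)] .
\end{equation}
\end{lemma}

\begin{proof}
The laws are tight, since $\cX$ is compact and $z$ is typical. Any limit is stationary, satisfies $X_{j+1}=SX_j$, and has the correct $(Z,W)$-marginal. Lower semicontinuity and uniform integrability show that its expected loss is at most $L$. This proves the first assertion.

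For $0\le k<n$ put $\xi^n_k=\xi(S^kx,R^kz,W_k)$ and $M_k=\E[\xi^n_k\mid\mathcal G_n]$. Put $M_k=0$ for other $k$. The quantity under the limit superior in \eqref{limA} is
\[
c_n=\E|M_K|^2=\E[\xi^n_K\cdot M_K]\le\kappa_n/n .
\]
Adjoin the shifts by $K$ of $U$, $V$ and $M$ to the process above. Pass to a subsequence along which the joint laws converge and $c_n\to c=\limsup c_n$.

The limit is stationary. In it, $Z$, $U$ and $V$ are independent, and $V$ is independent of $\cF=Z\vee U\vee M$, because these relations hold for each $n$. Since $|\xi^n_K|^2$ is uniformly integrable and $M_K$ is bounded in $L^2$, the limit satisfies $\E[\xi_0\cdot M_0]=c$ and $\E|M_0|^2\le c$. Proposition \ref{P:key} gives
\[
c=\E[P_t\bar a_\lambda\cdot M_0]\le\bigl(c\,\E|P_t\bar a_\lambda|^2\bigr)^{1/2},
\]
which is \eqref{limA}. In the same way, every limit point of the left side of \eqref{limB} equals $\E[\xi_0\cdot g(Z_0,U)]$ in some such limit. Proposition \ref{P:key} identifies this with the right side.
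\end{proof}

\subsection{Proof of Theorem \ref{T:main}(3)}
Let $n\to\infty$ and $\beta\to0$ along a sequence on which $\Lambda_n(\beta)/\beta^2$ converges. Consider any controls with $\cE=O(n)$. Let $x^0$ and $x^1$ minimize $F_n(\cdot,W)$ and $F_n(\cdot,W+\beta\bar v)$, respectively. Then
\begin{align*}
F_n(x^1,W+\beta\bar v)-F_n(x^1,W)&\le G_n(W+\beta\bar v)-G_n(W)\\
&\le F_n(x^0,W+\beta\bar v)-F_n(x^0,W).
\end{align*}
Set $(x^-,x^+)=(x^1,x^0)$ if $\beta>0$, and $(x^-,x^+)=(x^0,x^1)$ if $\beta<0$. Lemma \ref{L:linear} gives
\begin{equation}\label{sandwich}
\begin{split}
\E[\nabla F_n(x^-,W)\cdot\bar v]-o(n)&\le\E\,\frac{G_n(W+\beta\bar v)-G_n(W)}\beta\\
&\le\E[\nabla F_n(x^+,W)\cdot\bar v]+o(n).
\end{split}
\end{equation}
Also $\E\sup_x|F_n(x,W+\beta\bar v)-F_n(x,W)|=O(|\beta|n)$. Hence $\E F_n(x^\pm,W)\le nL+o(n)$, and Lemma \ref{L:limit} applies to both $x^+$ and $x^-$. We use it with $\mathcal G_n=\cF_t$ and $U=B(t)$. The limiting joining $\lambda$ does not depend on $t$.

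\emph{Upper bound.} Take optimal controls. For any square integrable random vector $Y$, completing the square gives
\begin{equation}\label{square}
\E[Y\cdot\bar v]-\frac\cE2\le\frac12\int_0^1\E\bigl|\E[Y\mid\cF_t]\bigr|^2dt .
\end{equation}
Apply this to $Y=\nabla F_n(x^+,W)$, for which the integrand is at most $\kappa_n$. By \eqref{control}, \eqref{sandwich}, \eqref{limA} and the reverse Fatou lemma,
\[
\lim2\Lambda_n(\beta)/\beta^2\le\|\bar a_\lambda\|_*^2\le\shi^2 .
\]

\emph{Lower bound.} Regard $Pa_\lambda=(P_ta_\lambda)_{0<t<1}$ as an element of the Hilbert space $L^2(dt\,\zeta(dz)\,\gamma_t(du))$. The $(Z,W)$-marginal is fixed, so $\lambda\mapsto a_\lambda$ is affine and these elements form a convex set. Let $g_*$ be the point of least norm in its closure. Then
\[
\|g_*\|=\slo,\qquad\langle Pa_\lambda,g_*\rangle\ge\slo^2\quad\text{for all }\lambda\in\Jmin .
\]
Choose a bounded continuous $g$ with $\|g-g_*\|<\eps$, and use the control $v_k(t)=g(t,R^kz,\tau^kB(t))$. Typicality gives $\cE/n\to\|g\|^2$. By \eqref{control}, \eqref{sandwich}, \eqref{limB} and dominated convergence, for some $\lambda\in\Jmin$,
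\[
\lim\Lambda_n(\beta)/\beta^2\ge\langle Pa_\lambda,g\rangle-\tfrac12\|g\|^2\ge\slo^2-\eps\shi-\tfrac12(\slo+\eps)^2 .
\]
Letting $\eps\to0$ gives the lower bound. For the assertion about variances, choose $\beta_n\to0$ so that $2\Lambda_n(\beta_n)/\beta_n^2$ is within $1/n$ of $\Lambda_n''(0)=\Var_z(G_n)/n$. \qed

\subsection{Proof of Theorem \ref{T:main}(1)}
We have $G_{n+m}\ge G_n+G_m\circ T^n$, and the two terms on the right are independent under $\PP_z$. Thus $\log\E_ze^{\beta G_n}$ is superadditive over $R$ for $\beta>0$ and subadditive for $\beta<0$. It is integrable by \eqref{env}. Kingman's theorem gives a constant almost sure limit $\Lambda(\beta)$ for each $\beta$. By convexity and \eqref{conc}, for almost every $z$ the convergence is locally uniform on $(-\beta_0,\beta_0)$.

By part (3) and a diagonal choice of $n$, all limit points of $2\Lambda(\beta)/\beta^2$ at zero lie in $[\slo^2,\shi^2]$. It remains to prove, for each $\lambda\in\Jmin$, that
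\begin{equation}\label{goal}
\limsup_{\beta\downarrow0}\frac{2\Lambda(\beta)}{\beta^2}\le\|a_\lambda\|_*^2,\qquad
\liminf_{\beta\uparrow0}\frac{2\Lambda(\beta)}{\beta^2}\ge\|\bar a_\lambda\|_*^2 .
\end{equation}

Define
\[
\psi(z)=\E_\lambda[\ell(X_0,Z_0,W_0)\mid Z_0=z],\qquad
\chi(z)=\int_0^1\E\bigl[|P_ta_\lambda|^2\mid Z_0=z\bigr]dt,
\]
and define $\bar\chi$ in the same way from $\bar a_\lambda$. Their integrals are $L$, $\|a_\lambda\|_*^2$ and $\|\bar a_\lambda\|_*^2$. Since $\Lambda$ does not depend on $z$, we may discard a null set depending on $\lambda$ and assume that the ergodic theorem holds at $z$ for all three functions. As $\beta\to0$, let $n=n(\beta)\to\infty$ so fast that
\[
\frac1n\log\E_ze^{\beta G_n}=\beta L+\Lambda(\beta)+o(\beta^2),\qquad\frac1n\sum_{k<n}\psi(R^kz)=L+o(\beta).
\]

Suppose that a control with $\cE=O(n)$ is defined jointly with $X$, and that $(X,W)$ has the law $\lambda(\cdot\mid Z_0=z)$. Then $\E F_n(X_0,W)=\sum_{k<n}\psi(R^kz)$. Put
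\[
J_n=n^{-1}\bigl(2\,\E[\nabla F_n(X_0,W)\cdot\bar v]-\cE\bigr).
\]
Insert the inequality $G_n\le F_n(X_0,\cdot)$ into \eqref{BD}, with $f=\beta G_n$ and $u=\beta v$, and use Lemma \ref{L:linear}. This gives
\begin{align*}
2\Lambda(\beta)/\beta^2&\le J_n+o(1)&&\text{if $\beta>0$ and the control is optimal},\\
2\Lambda(\beta)/\beta^2&\ge J_n+o(1)&&\text{if $\beta<0$}.
\end{align*}

For $\beta>0$, take an optimal control. Draw $X$ from $\lambda(\cdot\mid Z_0=z,W)$, conditionally independently of $\cF_1$ given $W$. Then $\E[\xi_k\mid\cF_t]=P_ta_\lambda(R^kz,\tau^kB(t))$. By \eqref{square},
\[
J_n\le n^{-1}\sum_{k<n}\chi(R^kz)\to\|a_\lambda\|_*^2 .
\]

For $\beta<0$, start from the joining. Add independent Brownian bridges to the paths $tW_k$ to obtain Brownian motions $B_k$ with $B(1)=W$. They are independent of $\Pi$. So they are Brownian motions for $\cF_t=\Pi\vee\sigma(B(s):s\le t)$, also after conditioning on $Z_0=z$. Take $v_0(t)=P_t\bar a_\lambda(\pi,B(t))$ and $v_k=v_0\circ\tau^k$. By Proposition \ref{P:key}, $v_k(t)=\E[\xi_k\mid\cF_t]$. For almost every $z$ it follows that
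\[
J_n=\cE/n=n^{-1}\sum_{k<n}\bar\chi(R^kz)\to\|\bar a_\lambda\|_*^2 .
\]
This proves \eqref{goal}. \qed

\subsection{Proof of Theorem \ref{T:main}(2)}\label{S:tails}
The numbers
\[
r_n=\sup_{|\beta|\le\beta_0/2}|\Lambda_n(\beta)-\Lambda(\beta)|+|\E_zG_n/n-L|+1/n
\]
tend to zero. Let $\eps\downarrow0$ and $n\to\infty$ with $r_n=o(\eps^2)$. By part (1), $\eps^{-2}\Lambda_n(s\eps)$ converges to $s^2\slo^2/2$ for $s\ge0$ and to $s^2\shi^2/2$ for $s\le0$. This limit is finite and differentiable on $\R$. By the G\"artner--Ellis theorem \cite[Theorem 2.3.6]{DZ}, $(G_n-\E_zG_n)/(n\eps)$ satisfies the large deviation principle with speed $n\eps^2$ and rate
\begin{equation}\label{rate}
u^2/(2\slo^2)\quad(u>0),\qquad u^2/(2\shi^2)\quad(u<0).
\end{equation}
So does $(G_n-nL)/(n\eps)$. Apply this to the sets $[1,\infty)$ and $(-\infty,-1]$. For each $\eps$ we may choose $n$ arbitrarily large along a sequence realizing the inner $\limsup$ or $\liminf$. This proves part (2). \qed

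\section{Consequences for the risk and the estimates}\label{S:cons}

\begin{proof}[Proof of Corollary \ref{C:clt}]
The function $a_\lambda$ is obtained from $\bar a_\lambda$ by averaging over $\pi$ given $Z$. This orthogonal projection commutes with $P_t$, so
\[
\|\bar a_\lambda\|_*^2=\|a_\lambda\|_*^2+\|\bar a_\lambda-a_\lambda\|_*^2 .
\]
If (b) holds, then $\bar a_\lambda=a_\lambda$ for all $\lambda\in\Jmin$, and all these functions have the same norm. They form a convex set, so they coincide. Thus (b) implies (a). The converse is immediate.

Under (b), Theorem \ref{T:main}(3) with $\beta_n=s\eps_n$ and the G\"artner--Ellis theorem give (c). With $\beta_n=s/\sqrt n$ it gives convergence of the Laplace transforms in \eqref{clt} on all of $\R$, hence convergence in law and of moments. Finally, if (c) holds, take $\eps_n=r_n^{1/4}$ in Section \ref{S:tails}. Uniqueness of the rate function and \eqref{rate} give (b).
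\end{proof}

\begin{proof}[Proof of Theorem \ref{T:bias}]
By superadditivity and subadditivity, the number $n^{-1}\int\log\E_ze^{\beta G_n}d\zeta$ is at most $\beta L+\Lambda(\beta)$ for $\beta>0$, and at least $\beta L+\Lambda(\beta)$ for $\beta<0$. Put $\Psi_n(s)=n\Lambda_n(s/\sqrt n)$. For fixed $0<s\le1$, Theorem \ref{T:main}(1) gives
\begin{equation}\label{skew}
\int\bigl(\Psi_n(-s)-\Psi_n(s)\bigr)d\zeta\ge\frac{s^2}2(\shi^2-\slo^2)-\frac{2s\Delta_n}{\sqrt n}-o(1).
\end{equation}
Let $Y=(G_n-\E_zG_n)/\sqrt n$. Both $\E_ze^{\pm sY}$ are at least one. So for $n\ge\beta_0^{-2}$, using \eqref{conc},
\[
|\Psi_n(-s)-\Psi_n(s)|\le2\bigl|\E_z(\sinh sY-sY)\bigr|\le s^3\,\E_ze^{|Y|}\le2s^3e^{\kappa_n/n}.
\]
The left side is also at most $\kappa_n/n$, which converges to $\kappa$ almost surely and in $L^1(\zeta)$. Hence the integral in \eqref{skew} has limit superior at most $2s^3e^\kappa$. Therefore
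\[
\liminf_n\Delta_n/\sqrt n\ge\tfrac s4(\shi^2-\slo^2)-s^2e^\kappa ,
\]
which is positive for small $s$ if $\slo<\shi$.

Now let $\cZ$ be a point, so that $(G_n-nL)/\sqrt n=Y-\Delta_n/\sqrt n$. If $\Delta_n=o(\sqrt n)$, the problem is regular and \eqref{clt} applies. Conversely, suppose that there is a centered limit law. The variables $Y$ are centered and bounded in $L^2$. Hence $\Delta_n/\sqrt n$ is bounded, the means converge, and $\Delta_n/\sqrt n\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:est}]
If $\hat\theta_n\in\Theta'$, then $G_n(\Theta')\le G_n+\delta_n$. For large $n$, one of these two minima must then differ from its $\E_z$-mean by at least $nD/3$. Both satisfy \eqref{conc}. Chernoff's bound with $\beta=\min(\beta_0,D/(6\kappa))$ proves (1).

For (2), the optimal joinings of $\varphi^{-1}\Theta_i$ are optimal for $\cX$, so they are carried by $\varphi^{-1}\{\theta_i\}$. Thus $\varphi^{-1}\Theta_i$ is regular with score $a_i$. For $c_1,\dots,c_r>0$, give the product of these systems the loss $\sum_ic_i\ell(x_i,z,w)$. Its minimal cumulative loss is $\sum_ic_iG_n(\Theta_i)$, so each of its optimal joinings has optimal marginals. By \eqref{ambient} it is regular with score $\sum_ic_ia_i$.

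By Theorem \ref{T:main}(3), for almost every $z$ the Laplace transform of the vector $(G_n(\Theta_i)/\sqrt n-m_{n,i})_i$ converges to that of $(\Gamma_i)$ at all positive rational $(c_i)$. By \eqref{conc} these vectors have asymptotically bounded exponential moments of every order. Every limit law therefore has an entire Laplace transform, and must be the law of $(\Gamma_i)$.

The differences $\Gamma_i-\Gamma_j$, $j\ne i$, are non-degenerate. So the joint distribution functions of the corresponding differences converge uniformly, and the probability that two of the $G_n(\Theta_j)$ are within $\delta_n$ tends to zero. By (1), $\hat\theta_n\in\bigcup_j\Theta_j$ with probability tending to one. Outside these exceptional events, $\hat\theta_n\in\Theta_i$ exactly when $G_n(\Theta_i)$ is the smallest of the $r$ minima. This proves (2).
\end{proof}

\section{Noise without smoothness}\label{S:quantproof}

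\begin{proof}[Proof of Theorem \ref{T:zero}]
For $f\in C(\cX\times\cZ)$, let $m(f)$ be the minimum of $\E f$ over joinings of the reference system with the signal alone. By the Tracking Theorem and separability, for almost every $z$ and all such $f$,
\[
\min_x\sum_{k<n}f(S^kx,R^kz)=n\,m(f)+o(n).
\]
In any joining $X$ has zero entropy, so $W$ is independent of $(X,Z)$ by Lemma \ref{L:pinsker}(b). Hence $L=m(\bar\ell)$. Compactness of the set of joinings gives
\begin{equation}\label{danskin}
m(\bar\ell+sf)=L+s\min_{\lambda\in\Jmin}\E_\lambda f+o(s),\qquad s\downarrow0 .
\end{equation}
Moreover, for each $\delta>0$, zero topological entropy provides $e^{o(n)}$ states whose functions $F_n(x,\cdot)$ approximate all the others uniformly within $\delta n$. The limit $\Lambda$ exists by Kingman's theorem, as before.

Let $\beta<0$. A union bound over these states gives
\[
\log\E_ze^{\beta G_n}=\max_x\log\E_ze^{\beta F_n(x,W)}+o(n).
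\]
Thus $\beta L+\Lambda(\beta)=\beta\,m(f_\beta)$, where
\[
f_\beta=\frac1\beta\log\int e^{\beta\ell}d\rho=\bar\ell+\frac\beta2\int(\ell^\circ)^2d\rho+O(\beta^2).
\]
By \eqref{danskin}, $2\Lambda(\beta)/\beta^2\to\shi^2$ as $\beta\uparrow0$.

Let $\beta>0$. For $\lambda\in\Jmin$ put $\ell_\lambda(z,w)=\E_\lambda[\ell(X_0,z,w)\mid Z_0=z]$ and $g_\lambda=\ell_\lambda-\int\ell_\lambda\,d\rho$. Then $\slo=\inf_\lambda\|g_\lambda\|$ in $L^2(\zeta\otimes\rho)$. We have $G_n\le\sum_{k<n}\ell_\lambda(R^kz,W_k)$, a sum of independent bounded terms. So $\Lambda(\beta)\le\beta^2\|g_\lambda\|^2/2+O(\beta^3)$.

For the reverse bound, let $g_*$ be the point of least norm in the closure of the convex set $\{g_\lambda\}$. Let $g$ be continuous with $\int g\,d\rho=0$, and give $W_k$ the density $1+\beta g(R^kz,\cdot)$ with respect to $\rho$. The limiting relative entropy per observation is $\beta^2\|g\|^2/2+O(\beta^3)$. By Hoeffding's inequality and a union bound, the new mean of $G_n$ is $n\,m(\bar\ell+\beta\int\ell^\circ g\,d\rho)+o(n)$. The Gibbs variational principle and \eqref{danskin} give
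\[
\liminf_{\beta\downarrow0}\Lambda(\beta)/\beta^2\ge\inf_{\lambda\in\Jmin}\langle g_\lambda,g\rangle-\tfrac12\|g\|^2 .
\]
As $g\to g_*$, the right side tends to $\slo^2/2$. This proves part (1) of Theorem \ref{T:main} in the present setting. Part (2) follows as in Section \ref{S:tails}.

Finally, suppose that $\slo=\shi$. Then $\ell^\circ=g_*(Z_0,W_0)$ almost surely under every optimal joining. With $g$ as above, put $q=\ell^\circ-g$. Let $x$ minimize $F_n(\cdot,W)$, and let $W'$ be an independent copy of $W$. The one-sided form of the Efron--Stein inequality \cite[Theorem 3.1]{BLM} gives
\begin{multline*}
\frac1n\Var_z\Bigl(G_n-\sum_{k<n}g(R^kz,W_k)\Bigr)\\
\le\E\bigl(q(S^Kx,R^Kz,W'_K)-q(S^Kx,R^Kz,W_K)\bigr)^2 .
\end{multline*}
The first assertion of Lemma \ref{L:limit} does not use Gaussianity. It shows that the right side tends to $2\|g_*-g\|^2$. By Lindeberg's theorem, $n^{-1/2}\sum_{k<n}g(R^kz,W_k)\Rightarrow N(0,\|g\|^2)$. Letting $g\to g_*$ proves \eqref{clt}.
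\end{proof}

\begin{proof}[Proof of Proposition \ref{P:counter}]
In the binary case let $I=\{-1,1\}$ and $\eta_k=W_k$. In the Gaussian case let $I=[-1,1]$ and $\eta_k=\tanh W_k$. Put
\[
\Theta=\{0\}\cup\{1/j:j\ge5\},\qquad\cX=\Theta\times I^\N,\qquad\cX'=\{0\}\times I^\N,
\]
and let $S$ fix $\theta$ and shift the sequence. For $\theta>0$ let $\bar x$ be the average of the first $\theta^{-4}$ terms of $x$. Define
\[
u(\theta,x)=\theta-2\min(\bar x_+,\theta),\qquad u(0,x)=0,\qquad\ell=3|x_0-\eta_0|+u(\theta,x).
\]
The loss is continuous because $|u|\le\theta$.

In any joining $\theta$ is invariant, hence independent of $\eta$. Given $\theta>0$, symmetry yields $\E\bar\eta_+\le\theta^2/2$. Since $u$ is $2$-Lipschitz in $\bar x$, stationarity gives
\[
\E\ell\ge\E|x_0-\eta_0|+\E u(\theta,\eta)\ge\E|x_0-\eta_0|+\E(\theta-\theta^2).
\]
So $L=0$, and the unique optimal joining has $\theta=0$ and $x=\eta$. On $\cX'$ we clearly have $G_n\equiv0$.

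Now fix a small $\theta\in\Theta\setminus\{0\}$, and tilt each noise variable by the density $1+\theta\eta_k/\E\eta_0^2$. This makes the mean of $\eta_k$ equal to $\theta$, at a relative entropy of at most $\theta^2/\E\eta_0^2$ per variable. Under the new law the mean of $u(\theta,\eta)$ is at most $-\theta+2\theta^2<-\theta/2$. Using the state $(\theta,\eta)$ and the ergodic theorem, we see that the new probability of $\{G_n\le-n\theta/2\}$ tends to one. The usual change of measure bound gives
\[
\liminf_nn^{-1}\log\PP(G_n\le-n\theta/2)\ge-\theta^2/\E\eta_0^2 .\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{AW} M. Aizenman and J. Wehr, Rounding effects of quenched randomness on first-order phase transitions, \emph{Comm. Math. Phys.} 130 (1990).

\bibitem{BGL} D. Bakry, I. Gentil and M. Ledoux, \emph{Analysis and Geometry of Markov Diffusion Operators}, Springer, 2014.

\bibitem{dBL} E. del Barrio and J.-M. Loubes, Central limit theorems for empirical transportation cost in general dimension, \emph{Ann. Probab.} 47 (2019).

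\bibitem{BLM} S. Boucheron, G. Lugosi and P. Massart, \emph{Concentration Inequalities}, Oxford University Press, 2013.

\bibitem{BD} M. Bou\'e and P. Dupuis, A variational representation for certain functionals of Brownian motion, \emph{Ann. Probab.} 26 (1998).

\bibitem{Cao} Y. Cao, On growth rates of sub-additive functions for semi-flows: determined and random cases, \emph{J. Differential Equations} 231 (2006).

\bibitem{Chatterjee} S. Chatterjee, \emph{Superconcentration and Related Topics}, Springer, 2014.

\bibitem{CGKLM} H.-B. Chen, A. Guionnet, J. Ko, B. Lacroix-A-Chez-Toine and J.-C. Mourrat, One-sided large deviations for the ground-state energy of spin glasses, arXiv:2603.06368.

\bibitem{CLTZ} D. Cheng, Z. Li, D. Tang and Y. Zhang, Ergodic optimization for random dynamical systems, arXiv:2612.44331.

\bibitem{DZ} A. Dembo and O. Zeitouni, \emph{Large Deviations Techniques and Applications}, 2nd ed., Springer, 1998.

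\bibitem{Follmer} H. F\"ollmer, An entropy approach to the time reversal of diffusion processes, in \emph{Stochastic Differential Systems}, Lecture Notes in Control and Inform. Sci. 69, Springer, 1985.

\bibitem{Glasner} E. Glasner, \emph{Ergodic Theory via Joinings}, Amer. Math. Soc., 2003.

\bibitem{vH} R. van Handel, On the exchange of intersection and supremum of $\sigma$-fields in filtering theory, \emph{Israel J. Math.} 192 (2012).

\bibitem{Ishitani} H. Ishitani, A central limit theorem for the subadditive process and its application to products of random matrices, \emph{Publ. Res. Inst. Math. Sci.} 12 (1976/77).

\bibitem{Krengel} U. Krengel, On the speed of convergence in the ergodic theorem, \emph{Monatsh. Math.} 86 (1978).

\bibitem{Lehec} J. Lehec, Representation formula for the entropy and functional inequalities, \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 49 (2013).

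\bibitem{MMN} K. McGoff, S. Mukherjee and A. B. Nobel, Gibbs posterior convergence and the thermodynamic formalism, \emph{Ann. Appl. Probab.} 32 (2022).

\bibitem{MN} K. McGoff and A. B. Nobel, Variational analysis of inference from dynamical systems, arXiv:1601.05033.

\bibitem{MN2} K. McGoff and A. B. Nobel, Empirical risk minimization and complexity of dynamical models, \emph{Ann. Statist.} 48 (2020).

\bibitem{Merlet} G. Merlet, A central limit theorem for stochastic recursive sequences of topical operators, \emph{Ann. Appl. Probab.} 17 (2007).

\bibitem{Shapiro} A. Shapiro, Asymptotic analysis of stochastic programs, \emph{Ann. Oper. Res.} 30 (1991).

\bibitem{WNGN} J. Westerhout, T. Nguyen, X. Guo and H. D. Nguyen, On the asymptotic distribution of the minimum empirical risk, \emph{Proc. 41st ICML}, PMLR 235 (2024).

\end{thebibliography}

\end{document}
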